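\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Span}{\operatorname{span}}

\begin{document}

\title{Twisting quasi-Lie bialgebroids into Lie bialgebroids.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every quasi-Lie bialgebroid of rank $n$ can be twisted into a
Lie bialgebroid after pullback to a vector bundle of rank $n$ over its base.
For every $n\geq 3$ the number $n$ of extra variables is optimal, even
locally. The existence argument also shows that every quasi-Poisson groupoid
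is Morita equivalent to a Poisson groupoid.
\end{abstract}
\maketitle

\section{Introduction.}

This note has two aims. The first is to show that any quasi-Lie bialgebroid
can be twisted into a Lie bialgebroid once finitely many variables are added
to its base. The second is to find exactly how many variables this takes in
the worst case.

Roytenberg \cite{Roy} developed the theory of quasi-Lie bialgebroids,
extending work of Drinfeld \cite{Dr} and Kosmann-Schwarzbach \cite{KS} on
the case where the base is a point. His main examples were the twisted
Poisson manifolds of \cite{SW}. A quasi-Lie bialgebroid structure on dual
bundles $(A,A^*)$ consists of a Lie algebroid structure $\gamma$ on $A^*$, a
bracket $\mu$ on $A$, and a section $\phi$ of $\wedge^3A^*$ which controls
the failure of the Jacobi identity for $\mu$. One of the main constructions
of \cite{Roy} is twisting by $\omega\in\Gamma(\wedge^2A^*)$. The twisted
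structure is a Lie bialgebroid precisely when
\begin{equation}\label{eq:MC}
d_\mu\omega+\tfrac12[\omega,\omega]_\gamma=\phi .
\end{equation}
Equivalently, the graph of $\omega$ is a Dirac structure complementary to
$A^*$ in the double $A\oplus A^*$.

The solvability of \eqref{eq:MC} was recently studied by Ariel, Rubio and
Zambon \cite{ARZ} as the \emph{Dirac complement problem}. They prove that
local solutions exist when the double is an exact Courant algebroid. They
also construct a cohomological obstruction and give many examples with no
solution, some of them over a point. So no general existence theorem is
possible over the original base. We allow the base to be replaced by the
total space of a submersion, and obtain the following.

\begin{thm}\label{thm:main}
\textup{(a)} Let $(A,A^*)$ be a quasi-Lie bialgebroid of rank $n$ over $M$.
Its pullback along the bundle projection $A\to M$ can be twisted into a Lie
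bialgebroid.

\textup{(b)} For every $n\geq3$ there is a quasi-Lie bialgebroid of rank $n$
over some $\R^m$ with the following property. If $p:N\to\R^m$ is a submersion
whose image contains the origin and whose fibres have dimension less than
$n$, then the pullback along $p$ cannot be twisted into a Lie bialgebroid.
\end{thm}

Part (a) is global, and assumes no regularity, compactness or integrability.
For $n\leq 2$ we have $\phi=0$ and nothing needs to be added, so the theorem
gives the optimal number of variables in every rank.

Over a point, solutions of \eqref{eq:MC} with extra variables are generalized
classical dynamical $r$-matrices \cite{EV,LX}. Explicit solutions were found
by Alekseev and Meinrenken \cite{AM} for quadratic Lie algebras, and by
Parmentier and Pujol \cite{PP} for a class of quasi-Lie bialgebras. Our proof
of (a) uses the flow of a tautological section. This idea comes from the spray
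construction of symplectic realizations by Crainic and M\u{a}rcu\c{t}
\cite{CM}, and from its version for Dirac structures in $TM\oplus T^*M$ by
Frejlich and M\u{a}rcu\c{t} \cite{FM}. In \cite{FM} the section belongs to
the pulled-back Dirac structure, which the flow therefore preserves. Ours is
transverse to it, and the flow carries the Dirac structure to a complement of
itself. The proof of (b) combines Drinfeld's device of attaching Lagrangian
subalgebras to points \cite{DrH} with the Borsuk--Ulam theorem.

Section \ref{sec:pull} recalls doubles and pullbacks. In Section
\ref{sec:flow} we prove (a) in a relative form, which uses fewer variables
when a second Dirac structure is available. Section \ref{sec:lower} proves
(b); rank $4$ needs a separate argument. In Section \ref{sec:appl} we deduce
that the $L_\infty$-algebra of \cite{Roy} is always quasi-isomorphic to the
differential graded Lie algebra of a Lie bialgebroid, and that every
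quasi-Poisson groupoid is Morita equivalent, in the sense of \cite{BCLX}, to
a Poisson groupoid. Section \ref{sec:ex} treats quasi-Lie bialgebras and
twisted Poisson manifolds, and shows that (a) fails for proto-Lie
bialgebroids.

We work throughout with real $C^\infty$ objects. The examples in (b) are not
analytic and are not twisted Poisson manifolds, and we do not determine the
optimal bound within either of those two classes.

\section{Quasi-Lie bialgebroids and their pullbacks.}\label{sec:pull}

Let $E\to M$ be a Courant algebroid with pairing $\langle\cdot,\cdot\rangle$
and anchor $\rho$. We use the non-skew bracket, so that $[a,\cdot]$ is a
derivation of the bracket and
\begin{equation}\label{eq:ax}
\rho(a)\langle b,c\rangle=\langle[a,b],c\rangle+\langle b,[a,c]\rangle,
\qquad [a,b]+[b,a]=\rho^*d\langle a,b\rangle .
\end{equation}
A \emph{Dirac structure} is a subbundle $L=L^\perp$ whose sections are closed
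under the bracket. A \emph{Dirac complement} of $L$ is a Dirac structure $C$
with $E=L\oplus C$. We write $\mathbb TF=TF\oplus T^*F$ for the standard
Courant algebroid of a manifold $F$.

We shall use the following dictionary \cite{LWX,Roy}. The double
$E=A\oplus A^*$ of a quasi-Lie bialgebroid is a Courant algebroid in which
$L=A^*$ is a Dirac structure. Conversely, a Dirac structure $L$ together with
a Lagrangian complement $A$ defines a quasi-Lie bialgebroid. Up to a sign
convention, $\phi(a,b,c)=\langle[a,b],c\rangle$ for $a,b,c\in\Gamma(A)$.
Twisting amounts to changing the Lagrangian complement. Thus \emph{$(A,A^*)$
can be twisted into a Lie bialgebroid if and only if $L$ has a Dirac
complement.}

Let $p:N\to M$ be a submersion and $V=\ker p_*$. The pullback Courant
algebroid \cite{LBM} is $p^!E=S/S^\perp$, where
\[
S=\{(e,X+\alpha)\in p^*E\oplus\mathbb TN:\ \rho(e)=p_*X\}.
\]
The pairs $(l,X)$ with $l\in L$ and $\rho(l)=p_*X$ form a Dirac structure
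$p^!L\subset p^!E$, which is the usual pullback Lie algebroid. The
construction is natural under diffeomorphisms over $M$. If $p$ is a
projection $U\times F\to U$, then
\begin{equation}\label{eq:prod}
p^!E=E|_U\times\mathbb TF,\qquad p^!L=L|_U\times TF .
\end{equation}

Choose an Ehresmann connection for $p$. For $e\in p^*E$, let $e^h$ be the
class of $(e,X)$, where $X$ is the horizontal lift of $\rho(e)$. Identify
$V^*$ with the annihilator of the horizontal distribution. We obtain an
orthogonal decomposition
\[
p^!E=p^*E\oplus(V\oplus V^*),\qquad\text{with}\quad p^!L=p^*L\oplus V .
\]
For sections $a,b$ of $E$, a computation in the charts \eqref{eq:prod} gives
\begin{equation}\label{eq:hor}
[a^h,b^h]-[a,b]^h\in\Gamma(V),
\end{equation}
the difference being the curvature of the connection on $\rho(a),\rho(b)$.

The \emph{pullback} of $(A,A^*)$ is the quasi-Lie bialgebroid defined by
$p^!L$ and its Lagrangian complement $p^*A\oplus V^*$. Another connection
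changes it by a twist. Theorem \ref{thm:main} is therefore a statement about
Dirac complements of $p^!L$.

\section{Inner flows and twisting.}\label{sec:flow}

Let $E$ be a Courant algebroid over a manifold $N$, and $\lambda\in\Gamma(E)$.
The derivation $[\lambda,\cdot]$ generates a local flow $\Phi_t$ of Courant
algebroid automorphisms, which covers the flow of $\rho(\lambda)$ and
satisfies $\frac{d}{dt}\Phi_t^*a=\Phi_t^*[\lambda,a]$. In the language of
\cite{Roy}, this is the Hamiltonian flow, up to sign, of the quadratic
function $\{\Theta,\lambda\}$, where $\Theta$ is the cubic Hamiltonian of $E$.

Suppose that $\lambda$ vanishes on a closed submanifold $Z$. Then $\Phi_1$ is
defined over a neighbourhood of $Z$, and the points of $Z$ are fixed. For
$z\in Z$ the formula $D_za=[\lambda,a](z)$ defines an endomorphism of $E_z$,
and $\Phi_t^*$ acts on $E_z$ as $\exp(tD_z)$. By \eqref{eq:ax},
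\[
\langle[\lambda,a],b\rangle=\rho(b)\langle\lambda,a\rangle
-\rho(a)\langle\lambda,b\rangle+\langle\lambda,[a,b]\rangle .
\]
Along $Z$ we therefore have $\langle Da,b\rangle=B(a,b)$, where
\begin{equation}\label{eq:B}
B(a,b)=\rho(b)\langle\lambda,a\rangle-\rho(a)\langle\lambda,b\rangle .
\end{equation}

\begin{lem}\label{lem:flow}
Let $L,L'\subset E$ be Dirac structures such that $K=(L\cap L')|_Z$ has
constant rank $k$. If $B$ is nondegenerate on $K$, then $L$ has a Dirac
complement over a neighbourhood of $Z$.
\end{lem}

\begin{proof}
Near a point of $Z$, choose frames of $L'|_Z$ and $L|_Z$ which begin with the
same frame of $K$. The bilinear form
$(l',l)\mapsto\langle\exp(tD)l',l\rangle$ has matrix
\[
\begin{pmatrix} tB|_K+O(t^2)&O(t)\\ O(t)&G+O(t)\end{pmatrix}.
\]
Here $G$ is the matrix of the pairing of $L'/K$ with $L/K$, which is
invertible. The determinant is $t^k(\det B|_K\det G+O(t))$, locally uniformly
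on $Z$. Hence $\exp(tD_z)L'_z$ is transverse to $L_z$ for
$0<t<\varepsilon$, where $\varepsilon>0$ can be chosen locally uniformly in
$z$.

A partition of unity now gives a positive smooth function $f$ on $N$ such
that $\exp(f(z)D_z)L'_z$ is transverse to $L_z$ for all $z\in Z$. Replacing
$\lambda$ by $f\lambda$ replaces $D_z$ by $f(z)D_z$. For the flow of
$f\lambda$, the Dirac structure $\Phi_1^*L'$ is defined near $Z$ and is
transverse to $L$ along $Z$. Transversality is an open condition.
\end{proof}

\begin{thm}\label{thm:rel}
Let $L,L'$ be Dirac structures in a Courant algebroid $E\to M$, and suppose
that $K=L\cap L'$ has constant rank. Let $p:K^*\to M$ be the bundle
projection. Then $p^!L$ has a Dirac complement in $p^!E$.
\end{thm}

\begin{proof}
Put $N=K^*$, and let $Z$ be the zero section. Choose a linear connection on
$K^*$ and a bundle map $j:K^*\to E$ with
$\langle j(\kappa),c\rangle=\kappa(c)$ for $c\in K$. Define a section of
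$p^!E$ by
\[
\lambda(\kappa)=j(\kappa)^h\in(p^!E)_\kappa .
\]
It vanishes on $Z$. Along $Z$ we have $V=K^*$ and
$p^!L\cap p^!L'=K\oplus K^*$.

Take $a=c+v$ and $b=c'+v'$ in $K_x\oplus K_x^*$, and extend $b$ to a local
section. The vector $\rho(a)$ is the sum of $v$ and a vector tangent to $Z$.
The function $\langle\lambda,b\rangle$ vanishes on $Z$, and its derivative
along $v$ is $\langle j(v)^h,b\rangle=v(c')$. So \eqref{eq:B} becomes
\begin{equation}\label{eq:can}
B(c+v,c'+v')=v'(c)-v(c'),
\end{equation}
which is nondegenerate. By Lemma \ref{lem:flow}, $p^!L$ has a Dirac
complement over a neighbourhood of $Z$.

This neighbourhood contains a bundle of open balls
$\{|\kappa|<\delta(p(\kappa))\}$, for some fibre metric and some positive
smooth function $\delta$ on $M$. The ball bundle is diffeomorphic to $N$ over
the identity of $M$. Such a diffeomorphism identifies the two pullbacks of
$(E,L)$, and so transports the complement to all of $N$.
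\end{proof}

Taking $L'=L=A^*$ gives $K^*=A$, and proves Theorem \ref{thm:main}(a).

\begin{rem}\label{rem:intrinsic}
When $L'=L$, the restriction of $\langle\lambda,\cdot\rangle$ to $p^!L$ is
the tautological cochain, which at $\kappa\in L^*$ sends $(l,X)$ to
$\kappa(l)$. The computation of \eqref{eq:can} uses only this cochain and the
anchor of $p^!L$. Hence, in \emph{any} Courant algebroid over the total space
of $L^*$ that contains the Lie algebroid $p^!L$ as a Dirac structure, $p^!L$
has a Dirac complement near the zero section. One takes for $\lambda$ the
section of a Lagrangian complement that represents the tautological cochain.
\end{rem}

\section{The number of extra variables.}\label{sec:lower}

We now prove Theorem \ref{thm:main}(b). The examples are families of
quasi-Lie bialgebras.

\subsection{Families and Lagrangian subalgebras.}

Let $\fa=\R^n$ and $\fd=\fa\oplus\fa^*$, with pairing
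$\langle\xi+\alpha,\xi'+\alpha'\rangle=\alpha(\xi')+\alpha'(\xi)$. We use the
pairing to identify $\fd^*$ with $\fd$. A form $\Theta\in\wedge^3\fd^*$
defines a bracket by $\langle[a,b],c\rangle=\Theta(a,b,c)$. This is a Lie
bracket if and only if
\begin{equation}\label{eq:jac}
\sum_i\iota_{\epsilon_i}\Theta\wedge\iota_{\epsilon^i}\Theta=0,
\end{equation}
where $\epsilon_i,\epsilon^i$ are dual bases of $\fd$. A Lagrangian subspace
is a subalgebra if and only if $\Theta$ vanishes on it. A quasi-Lie bialgebra
is a solution of \eqref{eq:jac} which vanishes on $\fa^*$. A smooth family
$\Theta_x$, $x\in M$, of quasi-Lie bialgebras is a quasi-Lie bialgebroid with
$E=M\times\fd$, $L=M\times\fa^*$ and zero anchor.

\begin{lem}\label{lem:nec}
For such a family, let $p:N\to M$ be a submersion with $k$-dimensional
fibres, and suppose that $p^!L$ has a Dirac complement. Then each point of
$p(N)$ has a neighbourhood $U$ and smooth maps
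\[
r:U\to\Hom(\fa,\fa^*),\qquad X:U\to\Hom(\fa,\R^k)
\]
such that, for every $x\in U$, the subspace
$\{\xi+r_x\xi:\xi\in\ker X_x\}$ is contained in a Lagrangian subalgebra of
$\Theta_x$.
\end{lem}

\begin{proof}
Restrict to a chart $U\times F$ as in \eqref{eq:prod}, with $0\in F\subset\R^k$.
Then $p^!E$ is trivial with fibre $\fd\oplus\R^k\oplus(\R^k)^*$, and $p^!L$
has fibre $\fa^*\oplus\R^k$. Let $C$ be the complement. For each $\xi\in\fa$,
the fibre $C_{(x,0)}$ contains a unique element $\xi+r_x\xi+X_x\xi$ with
$r_x\xi\in\fa^*$ and $X_x\xi\in\R^k$. This defines $r$ and $X$.

Let $\fl$ be the projection to $\fd$ of $C_{(x,0)}\cap(\fd\oplus(\R^k)^*)$.
It is the reduction of a Lagrangian subspace by a coisotropic one, hence is
Lagrangian. It contains $\xi+r_x\xi$ whenever $X_x\xi=0$. For sections
$c_1,c_2,c_3$ of the trivial bundle $p^!E$,
\[
\langle[c_1,c_2],c_3\rangle=\Theta(c_1,c_2,c_3)
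+\langle\rho(c_1)c_2,c_3\rangle-\langle\rho(c_2)c_1,c_3\rangle
+\langle\rho(c_3)c_1,c_2\rangle,
\]
where $\Theta$ is evaluated on the $\fd$-components. Apply this to sections
of $C$ whose anchors vanish at $(x,0)$. The left side is zero, and the last
three terms vanish at $(x,0)$. Thus $\Theta_x$ vanishes on $\fl$.
\end{proof}

We shall put a copy of one compact family into every neighbourhood of the
origin. Embed a compact manifold $P$ in the shell $\{1<|x|<2\}$ of some
$\R^m$. Choose a tubular neighbourhood $T$ inside the shell, with retraction
$q:T\to P$, and a smooth function $\chi$ with compact support in $T$ and
$\chi|_P=1$. For $j\geq1$ and $x\in2^{-j}T$ put
\begin{equation}\label{eq:tau}
\tau(x)=2^{-j^2}\chi(2^jx),\qquad y(x)=q(2^jx),
\end{equation}
and put $\tau=0$ elsewhere. If $g$ is smooth on $P$, then $\tau(x)g(y(x))$
and $\tau(x)^2g(y(x))$, extended by zero, are smooth on $\R^m$. Indeed, their
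derivatives of order $i$ are $O(2^{ij-j^2})$ on $2^{-j}T$.

\subsection{Rank $n=3$ or $n\geq5$.}

For these $n$ there is $\eta\in\wedge^3\fa^*$ with $\iota_u\eta\neq0$ for all
$u\neq0$. For odd $n$ take
$e^1\wedge(e^2\wedge e^3+\dots+e^{n-1}\wedge e^n)$. For even $n\geq6$ take
the sum of such forms on $\R^3$ and $\R^{n-3}$.

Use the Euclidean metric to define $\pr:\fd\to\fa$ by
$\pr(\xi+\alpha)=\xi+\alpha^\sharp$. Its kernel is negative definite, so
$\pr$ maps every Lagrangian subspace isomorphically onto $\fa$. For a unit
vector $u$ put
\[
z_u=u^\flat\in\fa^*,\qquad \omega_u=\pr^*(\iota_u\eta),\qquad
\Theta_u=z_u\wedge\omega_u .
\]
Since $\langle z_u,z_u\rangle=0$ and $\iota_{z_u}\omega_u=0$, the form
$\Theta_u$ satisfies \eqref{eq:jac}; it is a double extension of an abelian
algebra in the sense of \cite{MR}. It vanishes on $\fa^*$. As
$\Theta_{-u}=\Theta_u$, we have a family of quasi-Lie bialgebras over
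$P=\R\mathrm P^{n-1}$.

\emph{Every Lagrangian subalgebra $\fl$ of $\Theta_u$ contains $z_u$.}
Suppose not. Then $\langle z_u,\cdot\rangle$ is nonzero on $\fl$, so
$\Theta_u|_\fl=0$ forces $\omega_u$ to vanish on $\fl\cap z_u^\perp$. It
then vanishes on the Lagrangian subspace $(\fl\cap z_u^\perp)+\R z_u$, which
$\pr$ maps onto $\fa$. This contradicts $\iota_u\eta\neq0$.

Now define a family over $\R^m$ by $\Theta_x=\tau(x)\Theta_{y(x)}$. Suppose
that a pullback as in (b), with fibres of dimension $k<n$, has a Dirac
complement. Let $U,r,X$ be given by Lemma \ref{lem:nec} at the origin, and
choose $j$ with $2^{-j}P\subset U$. The map
\[
S^{n-1}\to\R^k,\qquad u\mapsto X_{2^{-j}[u]}(u)
\]
is continuous and odd. By the Borsuk--Ulam theorem it vanishes at some $u$.
Then $u+ru$ lies in a Lagrangian subalgebra of $2^{-j^2}\Theta_u$. That
subalgebra also contains $z_u$, while $\langle u+ru,z_u\rangle=1$. This
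contradiction proves (b) for $n\neq4$.

\subsection{Rank $4$.}

Every 3-form on $\R^4$ has a kernel, so a different family is needed. Let
$e_0,\dots,e_3$ be a basis of $\fa$, with dual basis $e^0,\dots,e^3$, and put
$\phi_0=e^1\wedge e^2\wedge e^3$. Decompose $\fd$ orthogonally as
$Q\oplus W_+\oplus W_-$, where
\[
Q=\Span(e_0,e_1,e^0,e^1),\qquad W_\pm=\Span(e^2\pm e_2,\,e^3\pm e_3).
\]
The plane $W_+$ is positive definite and $W_-$ is negative definite. For
$s\in\R$ put
\begin{gather*}
\omega_\pm=(e^2\pm e_2)\wedge(e^3\pm e_3),\qquad z_s=e^1-se^0,\qquad
w_s=e^0+s^2e_0+s^3e_1,\\
\Psi_s=z_s\wedge\omega_++s\,w_s\wedge\omega_- .
\end{gather*}
We have $\langle z_s,z_s\rangle=\langle z_s,w_s\rangle=0$ and
$\langle w_s,w_s\rangle=2s^2$. The two summands of $\Psi_s$ are decomposable
and are built from mutually orthogonal subspaces, so $\Psi_s$ satisfies
\eqref{eq:jac}. Its restriction to $\fa$ is $\phi_0$.

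Call a vector \emph{excluded} for a given bracket if it lies in no Lagrangian
subalgebra.

\begin{lem}\label{lem:excl}
The vector $e_1$ is excluded for every $\Psi_s$. Every nonzero vector of
$\Span(e_0,e_1)$ is excluded for $\Psi_1$.
\end{lem}

\begin{proof}
For $\xi\in\Span(e_0,e_1)$ we have $\iota_\xi\Psi_s=a\omega_++b\omega_-$,
where $a=\langle z_s,\xi\rangle$ and $b=s\,e^0(\xi)$. So $\ad_\xi^2$ equals
$0$ on $Q$, $-4a^2$ on $W_+$, and $-4b^2$ on $W_-$. A Lagrangian subalgebra
$\fl$ containing $\xi$ is the sum of its intersections with the eigenspaces
of $\ad_\xi^2$.

Suppose $a^2\neq b^2$. Then one of the definite planes $W_\pm$ is a whole
eigenspace. It meets $\fl$ trivially, so it is orthogonal to $\fl$, and
therefore lies in $\fl^\perp=\fl$. This is absurd. In particular $e_1$, for
which $(a,b)=(1,0)$, is excluded.

For $s=1$ and $\xi\neq0$ we have $(a,b)\neq(0,0)$, so only the case
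$a^2=b^2\neq0$ remains. Then $\fl=\fl_Q\oplus\fl_W$, with $\fl_Q$ Lagrangian
in $Q$ and $\fl_W$ the graph of an anti-isometry $W_+\to W_-$. On $\fl_W$ we
have $\omega_-=\pm\omega_+\neq0$. The vanishing of $\Psi_1$ on
$\fl_Q\times\fl_W\times\fl_W$ shows that $z_1\pm w_1$ is orthogonal to
$\fl_Q$, and hence belongs to $\fl_Q$. But this vector has square $2$.
\end{proof}

The subspace
\[
L_s=\Span(z_s,\ e^3,\ e^0-se_2,\ e^2+se_0+s^2e_1)
\]
is Lagrangian and transverse to $\fa$. It contains $z_s$ and
$w'_s=w_s+s(e^2-e_2)$. Since
$\Psi_s=z_s\wedge\omega_++s\,w'_s\wedge\omega_-$, the form $\Psi_s$ vanishes
on $L_s$. Let $g_s$ be the unique isometry of $\fd$ that fixes $\fa$
pointwise and maps $\fa^*$ to $L_s$, and put $\widehat\Psi_s=g_s^*\Psi_s$.
This is a smooth family of quasi-Lie bialgebras, each restricting to $\phi_0$
on $\fa$. Lemma \ref{lem:excl} holds for it as well.

Let $SO(3)$ act on $\Span(e_1,e_2,e_3)$, fixing $e_0$, and extend the action
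to $\fd$. It preserves $\phi_0$. Write $R_\theta$ for the rotation through
$\theta$ about $e_3$. Then
\[
R_\pi z_s=-z_{-s},\quad R_\pi w_s=w_{-s},\quad
R_\pi\omega_\pm=-\omega_\pm,\quad R_\pi L_s=L_{-s},
\]
and therefore $R_\pi\widehat\Psi_s=\widehat\Psi_{-s}$. We obtain a family
$\Theta_{[R,\vartheta]}=R\widehat\Psi_{\sin\vartheta}$ over the compact
manifold
\[
P=(SO(3)\times S^1)\big/\big((R,\vartheta)\sim(RR_\pi,-\vartheta)\big).
\]

For $y\in P$ write $\Theta_y=\phi_0+\mu_y+\gamma_y$, where $\mu_y$ has one
argument in $\fa^*$ and $\gamma_y$ has two. If $S_t(\xi+\alpha)=\xi+t\alpha$,
then $S_t^*\Theta_y=\phi_0+t\mu_y+t^2\gamma_y$. For $t\neq0$ the map $S_t$
only rescales the pairing. So $S_t^*\Theta_y$ is a quasi-Lie bialgebra, and
$S_t$ maps its Lagrangian subalgebras to those of $\Theta_y$. Using
\eqref{eq:tau}, our example over $\R^m$ is
\[
\Theta_x=\phi_0+\tau(x)\mu_{y(x)}+\tau(x)^2\gamma_{y(x)} .
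\]

Suppose that a pullback as in (b) has a Dirac complement, and let $U,r,X$ be
given by Lemma \ref{lem:nec} at the origin. Adding zero components to $X$, we
may assume that it takes values in $\Hom(\fa,\R^3)$.

At the origin $\Theta_0=\phi_0$, so the lemma says that $\phi_0$ vanishes on
$\ker X_0$. As $\iota_{e_0}\phi_0=0$, it follows that
$\ker X_0+\R e_0\neq\fa$. Hence some linear combination of the components of
$X_0$ is a nonzero covector annihilating $e_0$. The family over $P$ is
$SO(3)$-equivariant. After rotating the basis of $\fa$, relabelling $P$
accordingly and changing coordinates in $\R^3$, we may thus assume that
\[
X=(X',X''),\qquad X'_x\in\fa^*,\quad X''_x\in\Hom(\fa,\R^2),\quad X'_0=e^3 .
\]
Let $H=\Span(e_0,e_1,e_2)$. For $\xi\in H$ and $x$ near $0$, put
\[
\xi_x=\xi-\frac{X'_x(\xi)}{X'_x(e_3)}\,e_3,\qquad Y_x(\xi)=X''_x(\xi_x)\in\R^2 .
\]
The map $Y_x$ is linear, and $Y_x(\xi)=0$ implies $\xi_x\in\ker X_x$. Also
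$\xi_x\to\xi$ as $x\to0$, uniformly for bounded $\xi$.

Let $\mathcal B\subset P\times H$ be the compact set of all pairs
\begin{align*}
&([R_\theta,\vartheta],\,R_\theta e_1), &&0\leq\vartheta\leq\pi/2,\\
&([R_\theta,\pi/2],\,\cos\beta\,R_\theta e_1+\sin\beta\,e_0),
&&0\leq\beta\leq\pi/2,\\
&([R,\pi/2],\,e_0), &&R\in SO(3),
\end{align*}
with $\theta$ arbitrary. By Lemma \ref{lem:excl}, $\xi$ is excluded for
$\Theta_y$ whenever $(y,\xi)\in\mathcal B$.

\emph{For large $j$, we have $Y_{2^{-j}y}(\xi)\neq0$ for all
$(y,\xi)\in\mathcal B$.} Otherwise there are infinitely many $j$ and pairs
$(y_j,\xi_j)\in\mathcal B$ for which the vector
$\xi'_j=(\xi_j)_{x_j}$ lies in $\ker X_{x_j}$, where $x_j=2^{-j}y_j$. Put
$t_j=2^{-j^2}$, so that $\Theta_{x_j}=S_{t_j}^*\Theta_{y_j}$. By Lemma
\ref{lem:nec}, the vector $\xi'_j+t_jr_{x_j}\xi'_j$ lies in a Lagrangian
subalgebra of $\Theta_{y_j}$. The maps $r_{x_j}$ are bounded, and both
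$\mathcal B$ and the Lagrangian Grassmannian of $\fd$ are compact. Passing to
a subsequence, we find $(y,\xi)\in\mathcal B$ with $\xi$ in a Lagrangian
subalgebra of $\Theta_y$, which is impossible.

Fix such a large $j$, and write $Y_y$ for $Y_{2^{-j}y}$. Consider the loop
\[
c(\theta)=Y_{[R_\theta,0]}(R_\theta e_1),\qquad 0\leq\theta\leq2\pi,
\]
in $\R^2\setminus\{0\}$. Since $[R_{\theta+\pi},0]=[R_\theta,0]$, we have
$c(\theta+\pi)=-c(\theta)$, so its winding number is odd. The first two
families in $\mathcal B$ give a homotopy in $\R^2\setminus\{0\}$ from $c$ to
the loop $\theta\mapsto Y_{[R_\theta,\pi/2]}(e_0)$. By the third family, this
loop factors through a continuous map $SO(3)\to\R^2\setminus\{0\}$. As
$\pi_1(SO(3))$ is finite, its winding number is zero. This contradiction
completes the proof of Theorem \ref{thm:main}.

\section{Quasi-Gerstenhaber algebras and quasi-Poisson groupoids.}
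\label{sec:appl}

By \cite{Roy}, a quasi-Lie bialgebroid makes $\Gamma(\wedge^\cdot A)[1]$ an
$L_\infty$-algebra. Its operations are the differential $l_1$ of the Lie
algebroid $A^*$, the bracket $l_2$ given by $\mu$, and the ternary bracket
$l_3$ given by $\phi$. Each is a derivation of the exterior product in every
argument. For a Lie bialgebroid $l_3=0$, and one has a differential
Gerstenhaber algebra.

\begin{cor}
The $L_\infty$-algebra of any quasi-Lie bialgebroid is quasi-isomorphic to
the differential graded Lie algebra of the Lie bialgebroid given by Theorem
\textup{\ref{thm:main}(a)}.
\end{cor}

\begin{proof}
Let $p:A\to M$ be the projection and $\widetilde A=p^*A\oplus V^*$. Pullback
of cochains along the Lie algebroid morphism $p^!L\to L$ is an algebra
homomorphism
$p^*:\Gamma(\wedge^\cdot A)\to\Gamma(\wedge^\cdot\widetilde A)$. It commutes
with $l_1$ and sends $a\in\Gamma(A)$ to $a^h$.

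On generators, and up to fixed signs, $l_2(a,f)=\rho(a)f$, the section
$l_2(a,b)$ is the $A$-component of $[a,b]$, and
$l_3(a,b,c)=\langle[a,b],c\rangle$. Since $V$ lies in $p^!L$ and is
orthogonal to $p^*E$, formula \eqref{eq:hor} shows that $p^*$ preserves these
operations. It is therefore a strict $L_\infty$-morphism.

Pullback along a surjective submersion with contractible fibres induces an
isomorphism in Lie algebroid cohomology \cite{Cr}, so $p^*$ is a
quasi-isomorphism. Finally, Gualtieri, Matviichuk and Scott \cite{GMS} proved
that any two Lagrangian complements of a Dirac structure give
$L_\infty$-isomorphic algebras. Apply this to $\widetilde A$ and the Dirac
complement of $p^!L$.
\end{proof}

There is also a version for groupoids. A \emph{quasi-Poisson groupoid}
\cite{ILX} is a Lie groupoid $\mathcal G\rightrightarrows M$, with Lie
algebroid $L$, together with a multiplicative bivector field $\Pi$ and a
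section $\Lambda$ of $\wedge^3L$ such that
\[
\tfrac12[\Pi,\Pi]=\overrightarrow\Lambda-\overleftarrow\Lambda,\qquad
[\Pi,\overrightarrow\Lambda]=0 .
\]
It is a Poisson groupoid if $\Lambda=0$. We use two known facts.

First, such a structure differentiates to a quasi-Lie bialgebroid with
$A^*=L$ and $\phi=\Lambda$, up to sign. Every twist of that bialgebroid comes
from a twist of $(\Pi,\Lambda)$, in which $\Pi$ is replaced by
$\Pi+\overrightarrow T-\overleftarrow T$ for some $T\in\Gamma(\wedge^2L)$
\cite[\S4.4]{ILX}.

Second, let $p:N\to M$ be a surjective submersion, and let
$\mathcal G[N]=N\times_M\mathcal G\times_MN$ be the pullback groupoid. The
projection $\mathcal G[N]\to\mathcal G$ is a \emph{Morita morphism of
quasi-Poisson groupoids} when some twist of the structure on $\mathcal G[N]$
projects onto $(\Pi,\Lambda)$. A structure on $\mathcal G[N]$ with this
property always exists \cite[\S3]{BCLX}; see \cite{Ye} for explicit formulas.

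\begin{cor}
Every quasi-Poisson groupoid $\mathcal G\rightrightarrows M$ is Morita
equivalent to a Poisson groupoid, whose base is a neighbourhood of the zero
section in the dual of the Lie algebroid of $\mathcal G$.
\end{cor}

\begin{proof}
Take $N=L^*$, and give $\mathcal G[N]$ a quasi-Poisson structure as in the
second fact. Its Lie algebroid is $p^!L$. By Remark \ref{rem:intrinsic}, its
quasi-Lie bialgebroid can be twisted into a Lie bialgebroid over a
neighbourhood $U$ of the zero section. Restrict to the open subgroupoid
$\mathcal G[U]$ and apply the corresponding twist. The result has
$\Lambda=0$. The map $U\to M$ is a surjective submersion, and a twist of the
new structure still projects onto $(\Pi,\Lambda)$. So
$\mathcal G[U]\to\mathcal G$ is a Morita morphism of quasi-Poisson groupoids.
\end{proof}

In the terminology of \cite{BCLX}, every $(+1)$-shifted Poisson
differentiable stack is presented by a Poisson groupoid. No connectedness
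assumption on the source fibres is needed.

\section{Examples.}\label{sec:ex}

\subsection{Quasi-Lie bialgebras.}

When $M$ is a point, the number of variables needed for each individual
structure is
\[
\min\{\dim(\fl\cap\fa^*):\ \fl\subset\fd\text{ a Lagrangian subalgebra}\}.
\]
Theorem \ref{thm:rel} with $L'=\fl$ shows that this many suffice. Conversely,
suppose that $k$ suffice. The subalgebra $\fl$ of Lemma \ref{lem:nec}
projects onto a subspace of $\fa$ containing $\ker X$, so
$\dim(\fl\cap\fa^*)\leq k$. This formula is in the spirit of the known
correspondence between dynamical $r$-matrices and Lagrangian subalgebras
\cite{Lu}.

For instance, let $\mathfrak k$ be compact semisimple, and take the diagonal
in $\mathfrak k\oplus\overline{\mathfrak k}$ with the Killing form. It has no
Dirac complement \cite{ARZ}. The Lagrangian subalgebras are the graphs of the
automorphisms of $\mathfrak k$. So the number of variables needed is the
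least dimension of the fixed-point algebra of an automorphism. For
$\mathfrak{su}(2)$ it is one.

\subsection{Twisted Poisson structures.}

The graph $L$ of a twisted Poisson structure $\pi$ is a Dirac structure in
$TM\oplus T^*M$, with the bracket modified by the term $\iota_Y\iota_XH$.
Here the closed 3-form $H$ is the background form, up to sign \cite{SW}. The
associated quasi-Lie bialgebroid has $A=TM$ \cite{Roy}. In this case a Dirac
complement can be written down directly.

Identify $TM$ with a tubular neighbourhood $N$ of the diagonal in
$M\times M$, so that $p$ is the first projection $p_1$. Then $p^!E$ is
$TN\oplus T^*N$ twisted by $p_1^*H$. By the relative Poincar\'e lemma there
is a 2-form $b$ on $N$, vanishing at the points of the diagonal, with
$db=p_2^*H-p_1^*H$. Therefore
\[
C=\{X+\alpha+\iota_Xb:\ X+\alpha\in p_2^!L\}
\]
is a Dirac structure in $p^!E$. Along the diagonal, $p_1^!L=L\times TM$ and
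$C=TM\times L$. These are transverse because $L\cap TM=0$. So $C$ is a Dirac
complement near the diagonal. This applies in particular when $\pi=0$ and $H$
is not exact, the standard example in which no Dirac complement exists over
$M$.

\subsection{Proto-Lie bialgebroids.}

Roytenberg also allows a second cubic term $\psi\in\Gamma(\wedge^3A)$, in
which case neither $A$ nor $A^*$ need be a Dirac structure. Theorem
\ref{thm:main}(a) does not extend to this setting, whatever the number of
variables.

Let $\fd=\mathfrak{su}(2)\oplus\R^3$, with a positive definite invariant form
on the first summand and a negative definite form on the abelian summand. Any
splitting into two Lagrangian subspaces makes this a proto-Lie bialgebra.
Every Lagrangian subspace projects isomorphically onto $\mathfrak{su}(2)$, so
$\Theta$ vanishes on none of them. The second paragraph of the proof of Lemma
\ref{lem:nec} produces a Lagrangian subalgebra from any Dirac structure in a
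pullback of $\fd$. Hence no pullback of $\fd$ to a nonempty manifold contains
a Dirac structure.

\end{document}
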